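\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\check{H}}
\newcommand{\GAP}{\Gamma_{\mathrm{AP}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\exend}{\hfill$\Diamond$}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dev}{dev}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the rigidity of the Spectre tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baake, G\"ahler, Maz\'a\v{c} and Sadun proved that a tiling space of finite local complexity that is homeomorphic to the space of Spectre tilings is topologically conjugate to a linear image of it. We extend this from homeomorphisms to all continuous maps, and turn it into a complete classification. Every map from the Spectre space to an aperiodic tiling space of finite local complexity is homotopic to a constant or to a map that is affine and injective on each orbit. Every self-map is homotopic to a constant or to a rotation times a power of the inflation. Hence the mapping class group is $C_6\rtimes\ZZ$, homotopy equivalence already forces conjugacy to a linear image, and one can say exactly which Spectre-like tilings are conjugate or mutually locally derivable. The source of this rigidity is the cup product, which remembers the angles of the plane. We also find the exact decay condition under which shape changes of infinite range remain rigid.
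\end{abstract}

\keywords{Monotile, Tiling cohomology, Cup product, Mapping class group, Deformations}
\subjclass{52C23, 37B52, 55N05}

\maketitle

\section{Introduction and previous results}

The Hat \cite{Hat} and the Spectre \cite{Spectre}, both found by Smith, Myers, Kaplan and Goodman-Strauss, are single shapes that tile the plane, but never periodically. The Spectre does so without its mirror image. Its tilings are hierarchical, and their edges can be deformed to give a whole family of tilings with the same combinatorics.

This family was analysed by Baake, G\"ahler, Maz\'a\v{c} and Sadun \cite{BGMS}. They found a self-similar member, the CASPr tiling, whose hull we call $\Omega$. They computed the \v{C}ech cohomology groups of $\Omega$ and showed that its spectrum is pure point. Their rigidity theorem \cite[Thm.~5]{BGMS} carries this over to the whole family: any tiling space of \emph{finite local complexity} (FLC) that is homeomorphic to $\Omega$ is topologically conjugate to $A\Omega$ for some $A\in\mathrm{GL}_2(\RR)$. Other work has dealt with the diffraction \cite{BGMM} and with alternative hierarchies \cite{Che,Tat}, but we are not aware of a stronger rigidity statement. The theorem leaves three questions open. What can be said about maps that are not homeomorphisms? Which members of the family are conjugate, or \emph{mutually locally derivable} (MLD)? And how much of the FLC assumption is needed?

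Here, we answer these questions. Every continuous map from $\Omega$ to an aperiodic FLC tiling space, of any dimension, is homotopic to a constant or to a map that is affine and injective on each orbit (Theorem~\ref{thm:maps}). Our main result, Theorem~\ref{thm:self}, says that \emph{every continuous self-map of\/ $\Omega$ is homotopic to a constant or to exactly one of the maps $r^j\sigma^n$}, with $0\le j\le5$ and $n\in\ZZ$, where $r$ is the rotation by $60$ degrees and $\sigma$ is the inflation. It follows that the hypothesis of \cite[Thm.~5]{BGMS} can be weakened to homotopy equivalence, and that $A$ is unique up to these rotations and inflations (Theorem~\ref{thm:class}). In particular, no member of the family is conjugate to its mirror image. Up to rotation and scale, the MLD classes of the $6$-fold symmetric shape changes, other than CASPr itself, form an elliptic curve. Finally, rigidity survives without FLC if the influence of the pattern beyond distance $R$ on the shape of a tile is integrable in $R$, and it fails for every non-integrable rate (Theorem~\ref{thm:range}).

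The new ingredient is the ring structure of the cohomology. The cup product on $\cH^1(\Omega)$ has a $2$-dimensional kernel, which contains no decomposable real element other than $0$ and is preserved only by similarities. The size of $\cH^1$ alone would not suffice. The Hat has the same first cohomology \cite{BGS}, yet Theorem~\ref{thm:maps} fails for it.

Several earlier works are close to ours. Kwapisz \cite{Kwa} related the mapping class group of a self-similar tiling space to a discrete group of linear maps, and computed it for the Penrose tiling. Julien and Sadun \cite{JS}, building on \cite{CS}, parametrized the tiling spaces homeomorphic to a given one. Their parametrization is unique up to the action of the self-homeomorphisms, which they left undetermined. They also decomposed continuous maps whose large-scale distortion is assumed to be invertible. For the Spectre, we determine this action and show that the assumption holds automatically. Cup products were used to tell tiling spaces apart by Liu, Rosenberg and Trevi\~no \cite{LRT}. Further credits are given where they apply.

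We proceed as follows. Section~\ref{sec:setting} collects what we use from \cite{BGMS}, and Section~\ref{sec:cup} computes the cup product, by hand. Sections~\ref{sec:maps} and \ref{sec:self} treat maps from $\Omega$ to other tiling spaces and to itself. The classification is derived in Section~\ref{sec:class}, and Section~\ref{sec:range} deals with shape changes of infinite range.

\section{Tiling spaces and the CASPr tiling}\label{sec:setting}

A \emph{tiling space} will always mean a non-empty, compact set $Y$ of FLC tilings of $\RR^d$ on which $\RR^d$ acts freely by translation; see \cite{Sad} for background. We write $T\sim_R T'$ if $T$ and $T'$ have the same tiles meeting the closed ball of radius $R\ge0$ around $0$. Two tilings are close if $T+e\sim_R T'$ for a small $e$ and a large $R$. There is an $\varepsilon_Y>0$ such that no tiling in $Y$ contains both a tile $t$ and a translate $t+e$ with $0<|e|<\varepsilon_Y$.

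Locally, $Y$ is the product of a totally disconnected set and a ball in $\RR^d$, and the first coordinate is constant along paths. So, the path components are the orbits, and a homotopy $h_s$ of maps from a compact space to $Y$ has the form $h_s=h_0+b_s$ for a unique, jointly continuous, $\RR^d$-valued function $b_s$.

All maps between tiling spaces are assumed to be continuous. A map is \emph{essential} if it is not homotopic to a constant. A map $g$ is \emph{affine}, with \emph{linear part} $A$, if $g(T+x)=g(T)+Ax$ for all $T$ and $x$.

We identify $\RR^2$ with $\CC$, and set $\xi=\ee^{2\pi\ii/6}$, $\lambda=4+\sqrt{15}$ and $K=\QQ(\xi,\lambda)$. The Galois group of $K$ is generated by complex conjugation and the automorphism $k\mapsto k'$ with $\xi'=\xi$ and $\lambda'=\lambda^{-1}$. Every hull of a Spectre tiling is conjugate to a linear image of the CASPr hull $\Omega$, so it is enough to study the latter. We take the following facts from \cite{BGMS}.

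\begin{itemize}
\item[(F1)] The space $\Omega$ is strictly ergodic. The rotation $r$ and the inflation $\sigma$ (called $\widetilde\sigma$ there) are affine homeomorphisms of $\Omega$. Their linear parts are $\xi$ and $Q$, where $Q$ is $\sqrt{\lambda}$ times a reflection. The square $\tau=\sigma^2$ is a primitive, local inflation rule with linear part $\lambda$ \cite[Sec.~4]{BGMS}.

\item[(F2)] The cohomology of $\Omega$ is the direct limit, under $\tau^*$, of that of the Anderson--Putnam complex $\GAP$. With integer coefficients, it is $\ZZ$, $\ZZ^4$, $\ZZ^{10}$ in degrees $0$, $1$, $2$. The space $H^1(\GAP,\CC)=\cH^1(\Omega,\CC)$ is the sum of two $2$-dimensional eigenspaces of $r^*$, for $\xi$ and $\bar\xi$, and $\tau^*$ has the eigenvalues $\lambda^{\pm1}$ on each. On the $r$-invariant part of $\cH^2(\Omega,\CC)$, its only eigenvalues are $\lambda^{\pm2}$ \cite[Thm.~1, its proof, and Rem.~3]{BGMS}.

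\item[(F3)] The control points of a CASPr tiling, which are MLD with it, form a full-density subset of a regular coloured model set. The spectrum is pure point, with continuous eigenfunctions $\chi_k\colon\Omega\to S^1$, where $\chi_k(T+x)=\ee^{2\pi\ii\, k\cdot x}\chi_k(T)$. The eigenvalues $k$ form a subgroup $\cE\simeq\ZZ^4$ of $K$ \cite[Thm.~9 and Rem.~10]{BGMS}.

\item[(F4)] The units of $K$ are the numbers $\xi^j\lambda^n$ \cite[Rem.~6]{BGMS}.
\end{itemize}

Let $\pi\colon\Omega\to\TT$ be the map onto the maximal equicontinuous factor, which is the $4$-torus dual to $\cE$. As $\cE$ is dense in the plane, $\RR^2$ embeds in $\TT$. A full-density subset of a model set agrees with it on arbitrarily large balls. By (F3), $\Omega$ is thus MLD with the minimal hull of a regular model set, and so $\pi$ has a fibre that consists of a single point \cite{BLM}.

\section{The cup product}\label{sec:cup}

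As in \cite{BKS}, each $k\in\cE$ defines a class $[k]\in\cH^1(\Omega,\ZZ)$, namely the homotopy class of $\chi_k$. If $[k]=0$, then $\chi_k$ has a continuous logarithm, so $k\cdot x$ is bounded in $x$ and $k=0$. Comparing ranks, we get an isomorphism $K\simeq\cH^1(\Omega,\QQ)$. Hence there is a unique basis $z,\bar z,w,\bar w$ of $\cH^1(\Omega,\CC)$ such that
\begin{equation}\label{eq:basis}
  [k]\,=\,\bar k\,z+k\,\bar z+\bar k'\,w+k'\,\bar w\qquad\text{for all }k\in K.
\end{equation}

Let $g$ be an affine self-map of $\Omega$, with linear part $Ax=a_1x+a_2\bar x$. Then $\chi_k\circ g$ is an eigenfunction with eigenvalue $A^{\top}k=\bar a_1k+a_2\bar k$. Thus $A^{\top}\cE\subseteq\cE$, which implies $a_1,a_2\in K$, and $g^*[k]=[A^\top k]$. By \eqref{eq:basis}, this means
\begin{equation}\label{eq:action}
  g^*z\,=\,a_1z+a_2\bar z\qquad\text{and}\qquad g^*w\,=\,a_1'w+a_2'\bar w .
\end{equation}
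In particular, $z$ and $w$ span the $\xi$-eigenspace of $r^*$, with $\tau^*z=\lambda z$ and $\tau^*w=\lambda^{-1}w$. The class of the form $\mathrm{d}x$, where $x$ is the complex coordinate, has the same eigenvalues as $z$, and so is a multiple of $z$.

To compute products, we need the cells of $\GAP$. There are eight types of edges, $\alpha,\beta,\gamma,\delta,\epsilon,\zeta,\theta,\eta$, and we write $\alpha_j=r^j\alpha$ and so on, with $\eta_{j+3}=\eta_j^{-1}$. The faces are the rotated copies of nine hexagons. Read counterclockwise, their boundaries are as follows \cite[Fig.~3 and Eq.~(2)]{BGMS}:
\begin{equation}\label{eq:words}
\begin{aligned}
 \Gamma&:\ \alpha_3\,\alpha_1^{-1}\gamma_5\,\delta_0\,\beta_4^{-1}\beta_2, &
 \Delta&:\ \gamma_0^{-1}\beta_1^{-1}\epsilon_5\,\alpha_3^{-1}\gamma_1\,\zeta_2, &
 \Theta&:\ \gamma_0^{-1}\beta_1^{-1}\theta_2^{-1}\beta_3^{-1}\eta_1\,\beta_2,\\
 \Lambda&:\ \gamma_0^{-1}\beta_1^{-1}\epsilon_5\,\alpha_3^{-1}\theta_1\,\beta_2, &
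 \Xi&:\ \alpha_3\,\epsilon_1^{-1}\theta_2^{-1}\beta_3^{-1}\eta_1\,\beta_2, &
 \Pi&:\ \alpha_3\,\epsilon_1^{-1}\epsilon_5\,\alpha_3^{-1}\theta_1\,\beta_2,\\
 \Sigma&:\ \zeta_0^{-1}\beta_1^{-1}\epsilon_5\,\alpha_3^{-1}\gamma_1\,\delta_5^{-1}, &
 \Phi&:\ \gamma_0^{-1}\beta_1^{-1}\epsilon_5\,\epsilon_3^{-1}\eta_1\,\beta_2, &
 \Psi&:\ \alpha_3\,\epsilon_1^{-1}\epsilon_5\,\epsilon_3^{-1}\eta_1\,\beta_2.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:cup}
In $\cH^2(\Omega,\CC)$, one has $z\cup\bar w=\bar z\cup w=0$, while the four classes
\[
  z\cup\bar z,\qquad w\cup\bar w,\qquad z\cup w,\qquad \bar z\cup\bar w
\]
are linearly independent. Moreover, $[k]\cup[l]\neq0$ whenever $k,l\in K$ are linearly independent over $\QQ$.
\end{theorem}

\begin{proof}
The classes $z\cup\bar w$ and $\bar z\cup w$ are fixed by both $r^*$ and $\tau^*$, so they vanish by (F2). The class of the area form is a multiple of $z\cup\bar z$. It is non-zero, because the area form has no bounded primitive, by Stokes' theorem. An automorphism of the coefficient field $\CC$ that extends $k\mapsto k'$ fixes each $[k]$, and so takes $z,\bar z$ to $w,\bar w$. Hence $w\cup\bar w\ne0$ as well.

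The main point is that $z\cup w\neq0$. Define $1$-cochains $u$ and $v$ on $\GAP$ by $u(re)=\xi u(e)$, $v(re)=\xi v(e)$ and
\[
\begin{array}{c|cccccccc}
  &\alpha&\beta&\gamma&\delta&\epsilon&\zeta&\theta&\eta\\ \hline
 u&0&2&-\xi&3-4\xi&1&3-\xi&1-\xi&0\\
 v&0&\xi-1&1&2\xi&0&\xi-1&1&1
\end{array}
\]
For a face $F$, let $u_1,\dots,u_6$ and $v_1,\dots,v_6$ be their values on the successive letters of the boundary word, and put
\[
  I(F)\,=\,\sum_{i<j}(u_iv_j-u_jv_i).
\]
With $\xi^2=\xi-1$, the words \eqref{eq:words} give the following table, whose last column will be used in a moment.
{\small
\[
\begin{array}{c|l|l|c|c}
 F&u_1,\dots,u_6&v_1,\dots,v_6&I(F)&n_F\\ \hline
 \Gamma&0,\ 0,\ -1,\ 3{-}4\xi,\ 2\xi,\ 2\xi{-}2&0,\ 0,\ 1{-}\xi,\ 2\xi,\ -1,\ -\xi&1+\xi&-\xi\\
 \Delta&\xi,\ -2\xi,\ 1{-}\xi,\ 0,\ 1{-}\xi,\ 3\xi{-}2&-1,\ 1,\ 0,\ 0,\ \xi,\ -\xi&2-2\xi&\xi-1\\
 \Theta&\xi,\ -2\xi,\ -\xi,\ 2,\ 0,\ 2\xi{-}2&-1,\ 1,\ 1{-}\xi,\ \xi{-}1,\ \xi,\ -\xi&1+\xi&0\\
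 \Lambda&\xi,\ -2\xi,\ 1{-}\xi,\ 0,\ 1,\ 2\xi{-}2&-1,\ 1,\ 0,\ 0,\ \xi,\ -\xi&2-2\xi&0\\
 \Xi&0,\ -\xi,\ -\xi,\ 2,\ 0,\ 2\xi{-}2&0,\ 0,\ 1{-}\xi,\ \xi{-}1,\ \xi,\ -\xi&1+2\xi&2\xi-1\\
 \Pi&0,\ -\xi,\ 1{-}\xi,\ 0,\ 1,\ 2\xi{-}2&0,\ 0,\ 0,\ 0,\ \xi,\ -\xi&2-\xi&-1-\xi\\
 \Sigma&\xi{-}3,\ -2\xi,\ 1{-}\xi,\ 0,\ 1{-}\xi,\ 1{+}3\xi&1{-}\xi,\ 1,\ 0,\ 0,\ \xi,\ -2&\xi-1&1\\
 \Phi&\xi,\ -2\xi,\ 1{-}\xi,\ 1,\ 0,\ 2\xi{-}2&-1,\ 1,\ 0,\ 0,\ \xi,\ -\xi&2-\xi&-1\\
 \Psi&0,\ -\xi,\ 1{-}\xi,\ 1,\ 0,\ 2\xi{-}2&0,\ 0,\ 0,\ 0,\ \xi,\ -\xi&2&2
\end{array}
\]}%
Each list of six values sums to $0$, so $u$ and $v$ are closed. On each face, they have piecewise affine primitives $U$ and $V$ that are affine on the edges, and
\[
  \int_F\mathrm{d}U\wedge\mathrm{d}V\,=\,\oint_{\partial F}U\,\mathrm{d}V\,=\,\tfrac12 I(F).
\]
Thus $I$ represents $2\,u\cup v$.

Suppose that $I$ is the coboundary of a cochain $\varphi$. Since $I(rF)=\xi^2I(F)$, averaging over the rotations lets us assume that $\varphi(re)=\xi^2\varphi(e)$. Then $\varphi(\eta)=0$, because $r^3\eta=-\eta$. Now, take the boundary of $\sum_Fn_FF$ from \eqref{eq:words} and replace $r$ by $\xi^2$. The coefficients of the seven other edge types all vanish; equivalently, the vector $(n_F)$ is annihilated by the first seven rows of \cite[Eq.~(2)]{BGMS} at $r=\xi^2$. So, we would have $\sum_Fn_FI(F)=0$. However,
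\[
  \sum_Fn_FI(F)\,=\,(1-2\xi)+2\xi+(4\xi-5)-3+(\xi-1)+(\xi-2)+4\,=\,6\xi-6 .
\]
Hence $u\cup v\ne0$ in $H^2(\GAP,\CC)$. The classes of $u$ and $v$ lie in the span of $z$ and $w$, where $\tau^*$ has determinant $1$. Their product is therefore fixed by $\tau^*$ and stays non-zero in the direct limit. This proves $z\cup w\neq0$, and $\bar z\cup\bar w\neq0$ follows by conjugation.

The four non-zero classes are independent, as they are joint eigenvectors of $(r^*,\tau^*)$ for the distinct pairs $(1,\lambda^2)$, $(1,\lambda^{-2})$, $(\xi^2,1)$ and $(\xi^4,1)$. Finally, the coefficients of $z\cup\bar z$ and $\bar z\cup\bar w$ in $[k]\cup[l]$ are $\bar kl-k\bar l$ and $kl'-k'l$. If both vanish and $l\neq0$, then $k/l$ is fixed by the Galois group, and so is rational.
\end{proof}

\section{Maps out of the Spectre}\label{sec:maps}

A \emph{cocycle} is a function $c\colon\Omega\times\RR^2\to\RR^d$, not necessarily continuous, with
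\[
  c(T,x+y)=c(T,x)+c(T+x,y)\qquad\text{and}\qquad \|c\|:=\sup_{T,\,|x|\le1}|c(T,x)|<\infty .
\]
We measure its dependence on distant tiles, and its deviation from a linear map, by
\[
  \var_c(R)=\sup_{T\sim_RT',\,|x|\le1}|c(T,x)-c(T',x)|,\qquad
  \dev(c)=\inf_{A\text{ linear}}\ \sup_{T,\,x}\,|c(T,x)-Ax| .
\]
We say that $c$ has \emph{range} $R$ if $\var_c(R)=0$. Cutting $x$ into steps of length at most $1$ gives
\begin{equation}\label{eq:steps}
  |c(T,x)-c(T',x)|\le(\rho+1)\var_c(R)\qquad\text{if }T\sim_{R+\rho}T'\text{ and }|x|\le\rho .
\end{equation}
The inflation acts by $(\tau^*c)(T,x)=c(\tau T,\lambda x)$. Note that $\dev$ is subadditive and $\tau^*$-invariant.

Let $D$ bound the diameters of the tiles, and let $\nu(T)$ be the vertex of $T$ closest to $0$, with ties broken lexicographically. A cocycle $c$ defines a closed $1$-cochain $\varphi$ on the tilings, with value $c(T-x,x-y)$ on the edge of $T$ from $x$ to $y$. Conversely, a bounded, closed cochain $\varphi$ that is compatible with translations defines a cocycle $c_\varphi$. Here, $c_\varphi(T,x)$ is the sum of $\varphi$ along any edge path in $T$ from $\nu(T)$ to $\nu(T+x)-x$. If $\varphi$ comes from $c$, then
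\begin{equation}\label{eq:discrete}
  c(T,x)\,=\,c_\varphi(T,x)+q(T)-q(T+x),\qquad\text{where }q(T)=c\bigl(T,-\nu(T)\bigr).
\end{equation}
The next lemma is a quantitative form of the mechanism used in \cite{CS,BGMS}.

\begin{lemma}\label{lem:dev}
For each $R$, there is a constant $C_R$ such that $\dev(c)\le C_R\|c\|$ for all real-valued cocycles $c$ of range $R$.
\end{lemma}

\begin{proof}
By \eqref{eq:steps}, the value of $\varphi$ on an edge depends only on the pattern within distance $R+D$. Such cochains form a finite-dimensional space, by FLC. Also, $|\varphi|$ and $|q|$ are at most $(D+1)\|c\|$. By \eqref{eq:discrete}, it thus suffices to show that $\dev(c_\varphi)<\infty$ for every closed, pattern-equivariant cochain $\varphi$.

These cochains compute $\cH^1(\Omega,\RR)$, see \cite{Sad}, and coboundaries give bounded cocycles. By (F2), we may assume that the class of $\varphi$ is an eigenvector of $\tau^*$. The $\lambda$-eigenspace is represented by the linear cocycles. For the eigenvalue $\lambda^{-1}$, the cocycle $\tau^*c_\varphi-\lambda^{-1}c_\varphi$ is bounded, say by $C$. Then $M(\rho)=\sup_{T,|x|\le\rho}|c_\varphi(T,x)|$ satisfies $M(\lambda\rho)\le\lambda^{-1}M(\rho)+C$, so $c_\varphi$ is bounded.
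\end{proof}

\begin{theorem}\label{thm:maps}
Let $Y$ be a tiling space in any dimension $d$, and let $f\colon\Omega\to Y$ be continuous. Then $f(T)=g(T)+b(T)$, where $g$ is affine and $b\colon\Omega\to\RR^d$ is continuous. The homotopy class of $f$ determines $g$ up to a constant translation. If $f$ is essential, the linear part of $g$ is injective. Otherwise, $g$ is constant.
\end{theorem}

\begin{proof}
There is a unique continuous cocycle $c$ with $f(T+x)=f(T)+c(T,x)$. In the spirit of \cite{RS}, we first replace it by one of finite range. Fix $0<\varepsilon<\frac16\min(1,\varepsilon_Y)$. By uniform continuity, there is an $R$ such that $T\sim_RT'$ implies $f(T)+e\sim_1f(T')$ for some $|e|<\varepsilon$. Comparing each $T$ with a fixed representative of its $\sim_R$-class, we get a function $b_0$ with $|b_0|<\varepsilon$ such that $f_0=f+b_0$ satisfies
\[
  T\sim_RT'\quad\Longrightarrow\quad f_0(T)\sim_1f_0(T').
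\]
The cocycle of the (possibly discontinuous) function $f_0$ is $c_0(T,x)=c(T,x)+b_0(T+x)-b_0(T)$.

Let $x$ be so short that $|c(\cdot,x)|<\varepsilon$, whence $|c_0(\cdot,x)|<3\varepsilon$. Suppose that $T\sim_RT'$ and $T+x\sim_RT'+x$. If $t$ is a tile of $f_0(T)$ at the origin, then $f_0(T')$ contains both $t$ and $t+c_0(T,x)-c_0(T',x)$. As $6\varepsilon<\varepsilon_Y$, we get $c_0(T,x)=c_0(T',x)$. Adding up short steps shows that $c_0$ has range $R+1$.

By Lemma~\ref{lem:dev}, $c(T,x)-Ax$ is bounded for some linear $A$. A bounded, continuous cocycle over a minimal action is a continuous coboundary, by the Gottschalk--Hedlund theorem. So,
\begin{equation}\label{eq:GH}
  c(T,x)\,=\,Ax+b(T+x)-b(T)
\end{equation}
with $b$ continuous, and $g=f-b$ is affine.

If two affine maps are homotopic, they differ by a continuous translation vector. This vector is bounded, so the linear parts agree. It is then constant along orbits, and hence constant. By minimality, $g$ is constant if and only if $A=0$.

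It remains to exclude that the image of $A$ is a line $\ell$. In that case, $Z=g(\Omega)$ is minimal under translation along $\ell$. We regard $Z$ as a factor of $\Omega$, with $\RR^2$ acting through $A$. Its continuous eigenvalues form a subgroup $\cE_Z$ of $\cE$ that lies on the line $(\ker A)^\perp$. Since $K\cap\RR$ is a quadratic field, the maximal equicontinuous factor $\TT_Z$ of $Z$ is a torus of dimension $n\le2$. The map $Z\to\TT_Z$ has a one-point fibre, because this property (almost automorphy) passes from a minimal system to its factors \cite{Vee}.

Consider the closed subgroup $H=\{y\in\RR^d:Z+y=Z\}$, which contains $\ell$. It acts on $Z$ by conjugacies, and hence on $\TT_Z$ by translations. The resulting continuous homomorphism $H\to\TT_Z$ is injective, since an element of its kernel is a period of the tiling in a one-point fibre. For $j\geq1$, a continuous homomorphism from $\RR^j$ to an $n$-torus can only be injective if $j<n$. Consequently, $n=2$, and the identity component of $H$ is $\ell$.

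Next, cover $Y$ by finitely many compact boxes $X\times B\times J$, where $X$ is totally disconnected, $B$ is a ball in $\ell^\perp$ and $J$ is an interval in $\ell$. In such a box, $Z$ has the form $Z'\times J$ with $Z'\subseteq X\times B$ compact. By minimality, $Z\cap(Z+y)\ne\varnothing$ implies $y\in H$. Since $H\cap\ell^\perp$ is discrete, the projection $Z'\to X$ has finite fibres, so $Z'$ is totally disconnected. Thus $Z$ has dimension $1$, and $\cH^2(Z,\QQ)=0$.

As $n=2$, there are rationally independent $k,l\in\cE_Z$. Their classes are pulled back from $Z$, so $[k]\cup[l]=0$. This contradicts Theorem~\ref{thm:cup}.
\end{proof}

\begin{coro}\label{coro:image}
A planar tiling space that is a continuous image of\/ $\Omega$ is a factor of $A\Omega$ for some $A\in\mathrm{GL}_2(\RR)$. In particular, it is strictly ergodic and has pure-point spectrum. There is no essential map from $\Omega$ to a one-dimensional tiling space.
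\end{coro}

\begin{proof}
If $f$ is not essential, its image lies in a bounded piece of one orbit. So, a surjection $f\colon\Omega\to Y$ is essential, and $A$ is invertible when $d=2$. Then $g(\Omega)$ is translation invariant and contains $f(\Omega)=Y$, so that $AT\mapsto g(T)$ is a factor map. Strict ergodicity and pure-point spectrum pass to factors. When $d=1$, the map $A$ cannot be injective.
\end{proof}

\begin{remark}
The Spectre tilings thus have no aperiodic Ammann bars. Indeed, suppose that a continuous, translation-equivariant rule decorates them with parallel lines, spaced according to a one-dimensional FLC tiling. By Corollary~\ref{coro:image}, the spacing is periodic. In contrast, the Turtle tilings of the Hat family do carry aperiodic bars \cite{AA}, which define an affine map of rank $1$. J.~Smith \cite{Smi} observed that the analogous bars in the Spectre tilings drift sideways. The cup product shows that no other choice of decoration can do better. \exend
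\end{remark}

\section{Maps from the Spectre to itself}\label{sec:self}

We say that an affine self-map $g$ of $\Omega$ has \emph{radius} $m$ if $T\sim_mT'$ implies $gT\sim_0gT'$. If its linear part is a similarity of ratio $\rho_g$, translating this condition shows that $T\sim_{m+R}T'$ implies $gT\sim_{\rho_gR}gT'$. For two such maps $g$ and $h$, with radii $m_g$ and $m_h$,
\begin{equation}\label{eq:compose}
  g\circ h\ \text{ has radius }\ m_h+m_g/\rho_h .
\end{equation}
In particular, if $\rho_g>1$, all positive powers of $g$ have a common radius. As $\tau$ is local, there is an $m_+$ such that
\begin{equation}\label{eq:expand}
  T\sim_{m_++R}T'\quad\Longrightarrow\quad\tau^nT\sim_{\lambda^nR}\tau^nT'\qquad\text{for all }n\ge0\text{ and }R\ge0 .
\end{equation}
Conjugacies between tiling spaces need not be local in general, so the following requires a proof.

\begin{lemma}\label{lem:local}
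Every affine self-map $g$ of\/ $\Omega$ has a finite radius.
\end{lemma}

\begin{proof}
Let $A$ be the linear part, and put $\vartheta_k(T,T')=\chi_k(T)/\chi_k(T')$ for $k\in\cE$. Then
\[
  \vartheta_k(gT,gT')=\vartheta_{A^\top k}(T,T')\qquad\text{and}\qquad
  \vartheta_k(\tau^nT,\tau^nT')=\vartheta_{\lambda^nk}(T,T').
\]
Fix $k$. By \eqref{eq:expand} and the uniform continuity of $\chi_k$, we have $\vartheta_{\lambda^nk}(T,T')\to1$ as $R\to\infty$, uniformly in $n\ge0$ and in all pairs $T\sim_RT'$.

If $g$ has no finite radius, there are $T_j\sim_jT_j'$ with $gT_j\not\sim_0gT_j'$. By uniform continuity, $gT_j+e_j\sim_{R_j}gT_j'$ for large $j$, where $R_j\to\infty$ and $0\ne e_j\to0$. Consequently,
\[
  \ee^{2\pi\ii\,\lambda^nk\cdot e_j}\,=\,
  \frac{\vartheta_{\lambda^nk}(gT_j+e_j,\,gT_j')}{\vartheta_{\lambda^nA^\top k}(T_j,T_j')}\,\longrightarrow\,1
  \qquad\text{as }j\to\infty,
\]
uniformly in $n\ge0$. But if $0<|k\cdot e_j|<\frac12$, then $\frac1{2\lambda}\le|\lambda^nk\cdot e_j|<\frac12$ for some $n\ge0$. So, $k\cdot e_j=0$ for all large $j$. Using two non-parallel vectors $k$ gives $e_j=0$, a contradiction.
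\end{proof}

Thus $\tau^{-1}$ has some radius $m_-$, and $\tau^{-n}$ has radius $m_-\lambda^n$ by \eqref{eq:compose}. We will use the inflation to keep radii bounded and then appeal to finiteness. This device is familiar from the study of factors of substitution systems; compare \cite{CD}.

\begin{lemma}\label{lem:finite}
Fix $m$. Up to translations, only finitely many affine self-maps of\/ $\Omega$ have radius $m$ and a linear part that is a similarity with ratio in $[1,\lambda]$.
\end{lemma}

\begin{proof}
Fix $T_0\in\Omega$. By FLC and repetitivity, there is an $S$ such that each $T\in\Omega$ satisfies $T\sim_{m+D}T_0+y$ for some $|y|\le S$. There are also independent vectors $y_1,y_2$ with $T_0+y_i\sim_{m+D}T_0$.

Let $g$ be as in the statement, with linear part $A$. After a translation by at most $D$, the tiling $gT_0$ has a vertex at $0$, and $g$ has radius $m+D$. Then $gT_0+Ay_i\sim_0gT_0$, so $-Ay_i$ is a vertex of $gT_0$ of norm at most $\lambda|y_i|$. By FLC, this leaves finitely many possibilities for $A$. For $T$ and $y$ as above, we have $gT\sim_0gT_0+Ay$. Hence $g$ is determined by $A$ and the central patch of $gT_0$ of radius $\lambda S$, for which there are again finitely many possibilities.
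\end{proof}

\begin{theorem}\label{thm:self}
Every essential map $f\colon\Omega\to\Omega$ has the form
\[
  f(T)\,=\,r^j\sigma^n(T)+b(T)
\]
for unique $j\in\{0,\dots,5\}$ and $n\in\ZZ$ and a continuous $b\colon\Omega\to\RR^2$. If $f$ is affine, $b$ is constant. In particular, the only self-conjugacies of\/ $\Omega$ are the translations, and the group of homotopy classes of self-homeomorphisms is isomorphic to
\[
  G\,=\,\{\xi^jQ^n\}\,\simeq\,C_6\rtimes\ZZ,\qquad\text{where }Q\,\xi\,Q^{-1}=\xi^{-1}.
\]
\end{theorem}

\begin{proof}
The linear maps $\xi^jQ^n$ are distinct. By Theorem~\ref{thm:maps}, it is enough to show that an affine self-map $g$ with linear part $Ax=a_1x+a_2\bar x$, where $A\neq0$, is a translate of some $r^j\sigma^n$.

\smallskip
\emph{Step 1: $A$ is a similarity.} By \eqref{eq:action} and Theorem~\ref{thm:cup},
\[
  0\,=\,g^*(z\cup\bar w)\,=\,a_1\bar a_2'\;z\cup w\,+\,a_2\bar a_1'\;\bar z\cup\bar w .
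\]
The two classes on the right are independent, so $a_1=0$ or $a_2=0$. Composing $g$ with $\sigma$ if necessary, we may assume that $A$ is multiplication by some $a\in K\setminus\{0\}$.

\smallskip
\emph{Step 2: $a$ is a unit.} After composing with a power of $\tau$, we have $|a|>1$. By Lemma~\ref{lem:local} and \eqref{eq:compose}, the maps $g^n$ with $n\ge1$ then have a common radius $m$. Choose $i=i(n)$ with $\lambda^i\le|a|^n<\lambda^{i+1}$. By \eqref{eq:compose}, the map $\tau^{-i}g^n$ has radius $m+m_-$. Lemma~\ref{lem:finite} shows that $\lambda^{-i(n)}a^n$ takes only finitely many values. Hence a positive power of $a$ is a power of $\lambda$, and $a$ is a unit. By (F4), we can compose $g$ with powers of $r$ and $\tau$ to make $A$ the identity.

\smallskip
\emph{Step 3: Reduction to a finite group.} Let $\cG$ be the monoid of all self-maps of $\Omega$ that commute with translations. For each $g\in\cG$, Lemma~\ref{lem:local} and \eqref{eq:compose} show that $\tau^{-n}g\tau^n$ has radius $m_++1+m_-$ for all large $n$. Conjugation by $\tau^n$ permutes the classes of $\cG$ modulo translations. So, any finite set of classes can be moved into the one finite set that Lemma~\ref{lem:finite} provides for this radius, and $\cG/\RR^2$ is finite.

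For $g\in\cG$, the function $\pi\circ g-\pi$ is invariant, so it is a constant $t_g\in\TT$. The homomorphism $g\mapsto t_g$ is injective. Indeed, if $t_g=t_h$, choose $T$ such that $\pi(T)+t_g$ has a single preimage. Then $gT=hT$, and $g=h$ by minimality. Since a finite submonoid of $\TT/\RR^2$ is a group, we can regard $\cG$ as a subgroup of $\TT$. As $\RR^2$ is divisible and torsion-free, $\cG=\RR^2\oplus F$, where the finite group $F$ is the torsion subgroup of $\cG$. It acts freely on $\Omega$, because it does so on $\TT$.

\smallskip
\emph{Step 4: $F$ is trivial.} We use Floyd's theorem \cite[Ch.~III, Thms.~7.9 and 7.10]{Bre}. If a group of prime order $p$ acts freely on a compact Hausdorff space with finite-dimensional mod $p$ \v{C}ech cohomology, then the cohomology of the quotient is finite-dimensional too, and the mod $p$ Euler characteristic of the space is $p$ times that of the quotient. By (F2), the mod $p$ Euler characteristic of $\Omega$ is $1-4+10=7$ for every $p$. Applying Floyd's theorem along a composition series of each Sylow subgroup, we see that $|F|$ divides $7$.

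Conjugation by $r$ and by $\sigma$ preserves $F$. On $\cG\subseteq\TT$, these two conjugations are dual to the actions of $\xi^\top$ and $Q^\top$ on $\cE$. As automorphisms of $F$, they therefore satisfy
\[
  r^2-r+1=0\qquad\text{and}\qquad\sigma r\sigma^{-1}=r^{-1}.
\]
If $F\simeq\ZZ/7\ZZ$, its automorphisms commute, so the second relation gives $r=\pm1$. Then $r^2-r+1$ is $1$ or $3$, contrary to the first. Thus $F$ is trivial, and $g$ is a translation.
\end{proof}

\section{The Spectre is determined by its homotopy type}\label{sec:class}

We can now strengthen \cite[Thm.~5]{BGMS} in both its hypothesis and its conclusion.

\begin{theorem}\label{thm:class}
For a minimal planar tiling space $Y$, the following are equivalent.
\begin{enumerate}
\item There are essential maps $\Omega\to Y$ and $Y\to\Omega$.
\item $Y$ is homotopy equivalent to $\Omega$.
\item $Y$ is topologically conjugate to $A\Omega$ for some $A\in\mathrm{GL}_2(\RR)$.
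\end{enumerate}
Moreover, $A\Omega$ and $B\Omega$ are conjugate if and only if $B^{-1}A\in G$. The conjugacy classes of such spaces are thus in bijection with $\mathrm{GL}_2(\RR)/G$.
\end{theorem}

\begin{proof}
Clearly, (3) implies (2). Also, (2) implies (1), since the identity of $\Omega$ is essential. Assume (1). Theorem~\ref{thm:maps} gives an affine map $g\colon\Omega\to Y$ with invertible linear part $A$, which is onto by minimality. Let $h\colon Y\to\Omega$ be essential.

If $h\circ g$ were not essential, we would have $h(gT)=T_0+b(T)$ for a fixed $T_0$ and a continuous $b$. Since $T_0$ has no periods, $b$ would descend to a continuous function on $Y$, making $h$ homotopic to a constant. So, $h(gT)=r^j\sigma^n(T)+b(T)$ by Theorem~\ref{thm:self}. If $gT=gT'$, it follows that $T'=T+x$ for some $x$. Then $Ax$ is a period of $gT$, so $x=0$. Hence $g$ is bijective, and $AT\mapsto gT$ is a conjugacy.

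Finally, conjugacies from $A\Omega$ to $B\Omega$ correspond to affine self-homeomorphisms of $\Omega$ with linear part $B^{-1}A$. By Theorem~\ref{thm:self}, these exist exactly when $B^{-1}A\in G$.
\end{proof}

The chirality of the Spectre cannot be deformed away, and the classification cannot be read off from the spectrum.

\begin{coro}
Let $Y$ satisfy the conditions of Theorem~$\ref{thm:class}$. If $Y$ is conjugate to $BY$ with $|\det B|=1$, then $\det B=1$ and $B^6=1$. In particular, $Y$ is not conjugate to any mirror image of itself. Furthermore, infinitely many pairwise non-conjugate linear images of $Y$ have the same spectrum as $Y$.
\end{coro}

\begin{proof}
We may take $Y=\Omega$. The first claim follows from $\det(\xi^jQ^n)=(-\lambda)^n$. For the last one, note that the $\RR$-linear map $k\mapsto(k-\bar k)/\sqrt{-3}$ preserves $K$ and has square $0$. Some non-zero integer multiple $N$ of it maps $\cE$ into itself. The shears $A_n=1+nN^\top$ satisfy $A_n^\top\cE=\cE$, so each $A_n\Omega$ has spectrum $\cE$. They lie in different cosets of $G$, because $G$ consists of similarities.
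\end{proof}

For the MLD classes, we recall \cite[Thms.~1.3--1.5]{JS}. A homeomorphism $h$ from $\Omega$ to a planar tiling space has a \emph{shape class} $[h]=h^*[\mathrm{d}x]\in\cH^1(\Omega,\CC)$. Homeomorphisms with the same shape class have MLD targets. The classes that occur are those with invertible large-scale distortion, which here form the set
\[
  \mathcal{S}\,=\,\{s_1z+s_2\bar z+s_3w+s_4\bar w\,:\,|s_1|\neq|s_2|\}.
\]
The $6$-fold symmetric family of \cite[Thm.~4]{BGMS} consists of the classes $s(z+tw)$ with $s\neq0$. The factor $s$ accounts for rotation and scale, and $t=0$ is the CASPr tiling.

\begin{coro}
The MLD classes of planar tiling spaces homeomorphic to $\Omega$ are in bijection with the orbits of $G$ on $\mathcal{S}$, under the action \eqref{eq:action}. Two members of the $6$-fold symmetric family, with parameters $t_1$ and $t_2$, are MLD up to rotation and scale if and only if $t_2\in\lambda^{2\ZZ}t_1$. Apart from CASPr, these classes form the elliptic curve $\CC^\times/\lambda^{2\ZZ}$.
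\end{coro}

\begin{proof}
Let $h_i\colon\Omega\to Y_i$ be homeomorphisms. An MLD equivalence $\phi\colon Y_1\to Y_2$ preserves $[\mathrm{d}x]$. By Theorem~\ref{thm:self}, the map $h_2^{-1}\phi h_1$ is homotopic to some $g=r^j\sigma^n$, so $[h_1]=g^*[h_2]$. Conversely, this equation says that $[h_1]=[h_2g]$, which makes $Y_1$ and $Y_2$ MLD.

For odd $n$, the map $g^*$ takes the span of $z,w$ to that of $\bar z,\bar w$. The other elements act by $(r^j\tau^n)^*(z+tw)=\xi^j\lambda^n(z+\lambda^{-2n}tw)$, which gives the remaining claims.
\end{proof}

\section{Shape changes of infinite range}\label{sec:range}

So far, the shape of a deformed tile was determined by a bounded neighbourhood. More generally, a \emph{continuous shape change} is a continuous cocycle $c\colon\Omega\times\RR^2\to\RR^2$ such that each $c(T,\cdot)$ is a homeomorphism of the plane. It moves the point $-x$ of $T$ to $-c(T,x)$, and the deformed tilings need not have FLC. Translating them corresponds to a new action $\oplus$ on $\Omega$, defined by $T\oplus c(T,x)=T+x$. We call this dynamical system $\Omega_c$.

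Without any regularity, such systems need not be conjugate to FLC tiling spaces \cite[Sec.~9]{JS}. On the other hand, Trevi\~no \cite{Tre} showed that sufficient transversal H\"older regularity, which amounts to a fast enough power-law decay of $\var_c$, recovers the \v{C}ech cohomology. Our contribution here is the exact borderline.

\begin{theorem}\label{thm:range}
If a continuous shape change $c$ satisfies $\int_1^\infty\var_c(R)\,\mathrm{d}R<\infty$, then $\Omega_c$ is topologically conjugate to a linear image of\/ $\Omega$. In particular, it has pure-point spectrum with continuous eigenfunctions.

Conversely, let $\omega(R)$ decrease to $0$, with $\int_1^\infty\omega(R)\,\mathrm{d}R=\infty$. Then there is a continuous shape change with $\var_c=O(\omega)$ such that $\Omega_c$ is not conjugate to any FLC tiling space.
\end{theorem}

\begin{proof}
Fix $R=m_++2$. We first show that every real-valued cocycle $c$ has an approximation $Pc$ of range $R'$ with
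\begin{equation}\label{eq:approx}
  \|c-Pc\|\,\le\,C\var_c(R),
\end{equation}
where $R'$ and $C$ do not depend on $c$. Write $c$ as in \eqref{eq:discrete}, and put $\varepsilon=\var_c(R)$. By \eqref{eq:steps}, $q$ is within $O(\varepsilon)$ of a function $q_1$ that is constant on $\sim_{R+D}$-classes. Likewise, $\varphi$ is within $O(\varepsilon)$ of a cochain $\varphi_1$ that depends only on the pattern within distance $R+D$ of an edge. The coboundary of $\varphi_1$ is $O(\varepsilon)$. The coboundary is a linear map on the finite-dimensional space of such cochains, so $\varphi_1$ is within $O(\varepsilon)$ of a closed cochain $\varphi_2$ in that space. Define $Pc$ by \eqref{eq:discrete}, with $\varphi_2$ and $q_1$ in place of $\varphi$ and $q$. For $|x|\le1$, edge paths of bounded length suffice, which gives both the bounded range and \eqref{eq:approx}.

Now, let $c$ be one coordinate of a shape change with integrable variation, and put $c_n=(\tau^*)^nc$. By \eqref{eq:steps} and \eqref{eq:expand},
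\[
  \var_{c_n}(R)\,\le\,\varepsilon_n:=(\lambda^n+1)\var_c(\lambda^n),
\]
and $\sum\varepsilon_n<\infty$ because $\var_c$ is non-increasing and integrable. The cocycles $d_0=Pc_0$ and $d_n=Pc_n-\tau^*Pc_{n-1}$ have a common range, and $\|d_n\|=O(\varepsilon_n+\varepsilon_{n-1})$ for $n\geq1$. By Lemma~\ref{lem:dev}, $\sum\dev(d_n)<\infty$. The partial sums
\[
  \sum_{n\le N}(\tau^*)^{-n}d_n\,=\,(\tau^*)^{-N}Pc_N
\]
thus stay within a fixed distance of linear maps $A_N$. By \eqref{eq:approx}, they differ from $c$ by at most $C\varepsilon_N$ when $|x|\le\lambda^N$. Hence the $A_N$ are bounded, and passing to a convergent subsequence gives $\dev(c)<\infty$.

The shape change therefore has the form \eqref{eq:GH}, where $A$ is invertible because $c(T,\cdot)$ is onto. The map $h(T)=T+A^{-1}b(T)$ satisfies $h(T+x)=h(T)+A^{-1}c(T,x)$, so it takes each orbit bijectively to itself. Thus $T\mapsto Ah(T)$ is a conjugacy from $\Omega_c$ to $A\Omega$.

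For the converse, let $T_0$ be a fixed point of a power of $\tau$. Let $\psi(T)\ge0$ be a bounded, $1$-Lipschitz function of $|\nu(T)|$ that vanishes at the finitely many tilings $\tau^nT_0$, but not on all of $\Omega$. As $\tau^{-n}$ has radius $m_-\lambda^n$, there is a $C_1\geq1$ such that the values $\psi(\tau^{-n}(T+x))$ with $|x|\le1$ depend only on the $\sim_{C_1\lambda^n}$-class of $T$. Put $\omega_n=\omega(C_1\lambda^n)$ and $s_n=\lambda^n(\omega_n-\omega_{n+1})\ge0$. Exchanging the order of summation gives
\[
  \frac{\lambda}{\lambda-1}\sum_{n\ge0}s_n\,\ge\,\sum_{n\ge0}\lambda^n\omega_n\,=\,\infty .
\]
Define
\[
  E(T,x)\,=\,\sum_{n\ge0}s_n\bigl(\psi(\tau^{-n}T+\lambda^{-n}x)-\psi(\tau^{-n}T)\bigr).
\]
The $n$th term is a bounded cocycle of range $C_1\lambda^n$, with Lipschitz constant $\omega_n-\omega_{n+1}$ in $x$. So, $E$ is a continuous cocycle with Lipschitz constant $\omega_0$, which satisfies $\var_E\le2\omega$ and $E(T,x)=o(|x|)$. The terms of $E(T_0,x)$ are non-negative. By unique ergodicity, the $n$th one has mean value $s_n\int\psi\,\mathrm{d}\mu$ over $x\in\RR^2$, where $\mu$ is the invariant measure and $\int\psi\,\mathrm{d}\mu>0$. Thus $E$ is unbounded. Being sublinear, it has $\dev(E)=\infty$.

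For $0<\kappa<1/\omega_0$, the $\CC$-valued cocycle $c(T,x)=x+\kappa E(T,x)$ is a continuous shape change with $\var_c=O(\omega)$ and $\dev(c)=\infty$. The action $\oplus$ is free. A conjugacy $f$ from $\Omega_c$ to an FLC tiling space would satisfy $f(T+x)=f(T)+c(T,x)$, and Theorem~\ref{thm:maps} would then give $\dev(c)<\infty$, a contradiction.
\end{proof}

\end{document}
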